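\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\id{\operatorname{id}}
\def\str{\operatorname{str}}
\def\Tr{\operatorname{Tr}}
\def\pext{\operatorname{ext}}\def\pint{\operatorname{int}}
\def\eps{\varepsilon}
\def\FF{\mathcal{F}}\def\GG{\mathcal{G}}\def\RR{\mathcal{R}}\def\LL{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Index density]{A short computation of the local index density of the perturbed de~Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the de~Rham complex of an $m$-dimensional Riemannian manifold be perturbed by a closed 1-form $\Theta$. \'Alvarez L\'opez and Gilkey showed that the local heat supertrace invariants of order less than $m$ vanish and that the invariant of order $m$ is the Euler form. We derive this from the transport equations for the heat kernel by one induction, in which we count exterior and interior multiplications. The argument uses no invariance theory, rescaling, symbol calculus, or Mehler formula, and it does not assume the case $\Theta=0$. The same count yields the versions for manifolds with boundary and for the local Lefschetz density, again without assuming the unperturbed results.
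\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A real closed 1-form $\Theta$ on a Riemannian manifold defines operators
$$
d_\Theta:=d+\pext(\Theta),\qquad \delta_\Theta:=\delta+\pint(\Theta),\qquad \Delta_\Theta:=(d_\Theta+\delta_\Theta)^2\,.
$$
They go back to Witten~\cite{W82} and Novikov~\cite{N81}. For $\Theta=0$, Patodi~\cite{P71} identified the local index density with the Euler form. The main theorem of \'Alvarez L\'opez and Gilkey~\cite{AG21} says that this remains true for every $\Theta$.

The proofs known to us are of two kinds. The first, given in \cite{AG21} and earlier for exact $\Theta$ by Gilkey, Kirsten, Vassilevich, and Zelnikov~\cite{GKVZ}, uses invariance theory. One writes the heat invariants as weighted polynomials in the jets of $g$ and $\Theta$, uses a product formula to place them in the kernel of a restriction map, and analyzes that kernel. This eliminates $\Theta$. To find the density, one must then quote either Patodi's theorem or Gilkey's characterization~\cite{G73} of the Euler form.

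The second kind adapts the method of Getzler~\cite{Ge86}. As reported in \cite{AG21}, \'Alvarez L\'opez, Kordyukov, and Leichtnam obtained the result in this way for their trace formula~\cite{AKL}, and it can also be extracted from Bismut and Zhang~\cite{BZ92}. Among treatments of the perturbed operator, the closest to ours is that of Ludewig~\cite{L13}; see also Dai and Yan~\cite{DY20}. Ludewig finds the top Clifford symbols of the solutions of semiclassical transport equations by means of Getzler's symbol calculus and Mehler's formula.

We filter endomorphisms by the number of exterior and interior multiplications they contain, and we give no weight to coordinates or to derivatives. The leading part of $\Delta_\Theta$ is then a multiplication operator in which $\Theta$ does not appear. Consequently, the leading part of the transport equations can be solved at a single point, and no model operator has to be studied. Section~\ref{S2} contains the whole proof of the main theorem, Patodi's theorem included. Sections~\ref{S3} and~\ref{S4} are needed only for the two extensions given in \cite{AG21}.

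The theorems are not new, and neither is the idea of counting such multiplications. That idea is due to Patodi~\cite{P71}, who also worked with the transport equations. For $\Theta=0$ it is used in \cite[Chapter~12]{CFKS}, in Parker's proof as presented in \cite[Chapter~4]{R97}, and by Iwasaki~\cite{I} for manifolds with boundary. Our contribution is the brief form of the argument and its application to all three perturbed problems.

\subsection{Notational conventions}
Let $(M,g)$ be a compact Riemannian manifold of dimension $m$, with empty boundary except in Sections~\ref{S1.5} and~\ref{S3}. Let $\{e_i\}$ be a local orthonormal frame with dual frame $\{e^i\}$. Repeated indices are summed. The curvature tensor is normalized so that $R_{1221}=1$ on the unit sphere. For two lists of indices of the same length, put
$$
\sigma(I,J):=g(e^{i_1}\wedge\dots\wedge e^{i_n},e^{j_1}\wedge\dots\wedge e^{j_n})\,.
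$$
The Euler form $\mathcal{E}_m$ is zero for $m$ odd, $\mathcal{E}_0=1$, and for $m=2\bar m$,
\begin{equation}\label{E1.a}
\mathcal{E}_m(x,g):=\frac{1}{(-8\pi)^{\bar m}\bar m!}\,\sigma(I,J)R_{i_1i_2j_1j_2}\cdots R_{i_{m-1}i_mj_{m-1}j_m}(x)\,.
\end{equation}
The supertrace $\str$ of an endomorphism of an exterior algebra is the trace of its even diagonal block minus the trace of its odd diagonal block.

\subsection{Operators of Laplace type}
Let $D=\nabla^*\nabla-E$, where $\nabla$ is a metric connection on a vector bundle $V$ and $E$ is a symmetric endomorphism. Let $K(t,x,y):V_y\to V_x$ be the kernel of $e^{-tD}$. Given $y\in M$, use normal coordinates $x$ centered at $y$, identify $V_x$ with $V_y$ by radial parallel translation, and put $\gamma:=\det(g_{ij})^{1/4}$. The only analytic input for the main theorem is the classical Minakshisundaram--Pleijel expansion, which is valid for every such $D$; see \cite[Theorems~2.26 and~2.30]{BGV}.

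\begin{theorem}\label{T1.1}
Define $u_k(x)=u_k(x,y)\in\operatorname{End}(V_y)$ by $u_0=\id$ and
\begin{equation}\label{E1.b}
u_k(x)=-\int_0^1\lambda^{k-1}\big\{\gamma D(\gamma^{-1}u_{k-1})\big\}(\lambda x)\,d\lambda\,.
\end{equation}
The $u_k$ are smooth in $(x,y)$ and, uniformly near the diagonal as $t\downarrow0$,
$$
K(t,x,y)\sim(4\pi t)^{-m/2}e^{-\operatorname{dist}(x,y)^2/4t}\,\gamma^{-1}\sum_{k\ge0}t^ku_k(x,y)\,.
$$
\end{theorem}

The local invariant $a_n(x,D)$ is the coefficient of $t^{(n-m)/2}$ in $\Tr K(t,x,x)$. Thus $a_n=0$ for $n$ odd, and $a_{2k}(x,D)=(4\pi)^{-m/2}\Tr u_k(x,x)$.

\subsection{The Witten deformation}
Let $\mathcal{D}_\Theta$ be the complex defined by $d_\Theta$, and let $a_n(x,\mathcal{D}_\Theta):=\sum_p(-1)^pa_n(x,\Delta_\Theta^p)$. In Section~\ref{S2} we prove the following result, which is Theorem~1.5 of \cite{AG21}. (We use the numbering of the arXiv version.)

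\begin{theorem}\label{T1.2}
Let $\Theta$ be a real closed 1-form on $M$.
\begin{enumerate}
\item If $n<m$, then $a_n(x,\mathcal{D}_\Theta)=0$.
\item $a_m(x,\mathcal{D}_\Theta)=\mathcal{E}_m(x,g)$.
\end{enumerate}
\end{theorem}

\subsection{Manifolds with boundary}\label{S1.5}
Suppose that $M$ has a smooth boundary. Let $e_m$ be the inward unit normal and let $L_{ab}:=g(\nabla_{e_a}e_b,e_m)$ for $a,b<m$. For $2k+j=m-1$, Chern's boundary integrands are
$$
Q_{k,m}:=\frac{\sigma(a,b)\,R_{a_1a_2b_1b_2}\cdots R_{a_{2k-1}a_{2k}b_{2k-1}b_{2k}}
L_{a_{2k+1}b_{2k+1}}\cdots L_{a_{m-1}b_{m-1}}}{(-8\pi)^k\,k!\,j!\operatorname{vol}(S^j)}\,.
$$
Let $\pi_D$ and $\pi_N$ be complementary orthogonal projections of $V|_{\partial M}$, and let $S=\pi_NS\pi_N$ be a symmetric endomorphism. They define mixed boundary conditions $\mathcal{B}$ for $D$, namely $\pi_D\phi=0$ and $\pi_N(\nabla_m+S)\phi=0$ on $\partial M$. Put $\psi:=\pi_N-\pi_D$, and let $\Omega$ be the curvature of $\nabla$. In place of Theorem~\ref{T1.1} we use the general expansion of Greiner~\cite{Gr71} and Seeley~\cite{S69}, in the form described in \cite{BG90} and \cite[Chapters~1 and~3]{G04}.

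\begin{theorem}\label{T1.3}
If $f\in C^\infty(M)$ is constant along normal geodesics near $\partial M$, then
$$
\Tr\{fe^{-tD_{\mathcal{B}}}\}\sim\sum_{n\ge0}t^{(n-m)/2}\int_Mfa_n\,dx
+\sum_{\ell\ge0}t^{(\ell-m+1)/2}\int_{\partial M}fa_\ell^{\operatorname{bd}}\,dy\,.
$$
Here $a_\ell^{\operatorname{bd}}=\Tr P_\ell$, where $P_\ell$ is a non-commutative polynomial which depends only on $(\ell,m)$ and is homogeneous of weight $\ell$. Its variables are $R_{ijkl}$, $\Omega_{ij}$, $E$ (weight 2), $L_{ab}$, $S$ (weight 1), $\psi$ (weight 0), and their covariant derivatives. Each derivative adds 1 to the weight, and $L$, $S$, $\psi$ are differentiated only tangentially.
\end{theorem}

Relative boundary conditions for $\Delta_\Theta$ require that $\phi$ and $\delta_\Theta\phi$ pull back to zero on $\partial M$. Let $a_\ell^{\operatorname{bd}}(y,\mathcal{D}_{R,\Theta})$ be the alternating sum of the resulting boundary invariants. In Section~\ref{S3} we prove Theorem~1.14 of \cite{AG21}; the case $\Theta=0$ is due to Gilkey~\cite{G75}, and a related result appears in \cite{GKVZ}.

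\begin{theorem}\label{T1.4}
Let $\Theta$ be a real closed 1-form on $M$.
\begin{enumerate}
\item If $\ell<m-1$, then $a_\ell^{\operatorname{bd}}(y,\mathcal{D}_{R,\Theta})=0$.
\item $a_{m-1}^{\operatorname{bd}}(y,\mathcal{D}_{R,\Theta})=(-1)^m\sum_{0\le2k\le m-1}Q_{k,m}(y,g)$.
\end{enumerate}
\end{theorem}

A local Hodge operator carries the absolute problem for $\Delta_\Theta^p$ to the relative problem for $\Delta_{-\Theta}^{m-p}$. The theorem therefore holds for absolute conditions as well, without the factor $(-1)^m$.

\subsection{Lefschetz fixed point formulas}
Let $\mathcal{T}:M\to M$ be smooth with $\mathcal{T}^*\Theta=\Theta$. Let $N$ be a component of the fixed point set, assumed to be a submanifold of dimension $s$. We assume that $d\mathcal{T}$ preserves $\nu:=(TN)^\perp$ and that $A:=d\mathcal{T}|_\nu$ satisfies $\det(\id-A)\ne0$. Near $N$, write $x=\exp_p(v)$ with $v\in\nu_p$, and write $dx=\mu(p,v)\,dv\,dp$, so that $\mu(p,0)=1$. The contribution of a thin tube around $N$ to the supertrace of $\mathcal{T}^*e^{-t\Delta_\Theta}$ is the integral over $N$ of
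\begin{equation}\label{E1.c}
\Phi(t,p):=\int_{v\in\nu_p,\ |v|<\rho}\str\{\mathcal{T}^*K(t,\mathcal{T}x,x)\}\,\mu(p,v)\,dv\,.
\end{equation}
The local Lefschetz densities are defined by $\Phi(t,p)\sim\sum_nt^{(n-s)/2}a_{n,s}(p,\mathcal{T},\mathcal{D}_\Theta)$. In Section~\ref{S4} we prove Theorem~1.17 of \cite{AG21}. For $\Theta=0$ and $N$ totally geodesic, it is due to Gilkey~\cite{G79} and to S.~C.~Lee.

\begin{theorem}\label{T1.5}
Let $\mathcal{T}$ and $N$ be as above.
\begin{enumerate}
\item If $n<s$, then $a_{n,s}(p,\mathcal{T},\mathcal{D}_\Theta)=0$.
\item $a_{s,s}(p,\mathcal{T},\mathcal{D}_\Theta)=\operatorname{sign}(\det(\id-A))\,\mathcal{E}_s(p,g|_N)$.
\end{enumerate}
\end{theorem}

\section{The local index density}\label{S2}

\subsection{Words}
Call the $2m$ operators $\eps_i:=\pext(e^i)$ and $\iota_i:=\pint(e^i)$ {\it letters}, and call a product of letters a {\it word}. Let $\FF_q$ be the span of the words of length at most $q$, with $\FF_q=0$ for $q<0$. This space does not depend on the frame, and $\FF_p\FF_q\subset\FF_{p+q}$. The anticommutator of two letters is a scalar. Hence, modulo $\FF_{q-2}$, permuting the letters of a word of length $q$ multiplies it by the sign of the permutation. The following is the Berezin--Patodi lemma.

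\begin{lemma}\label{L2.1}\
\begin{enumerate}
\item A word which omits one of the $2m$ letters has supertrace zero. In particular, $\str$ vanishes on $\FF_{2m-1}$.
\item $\str(\eps_{i_1}\iota_{j_1}\cdots\eps_{i_m}\iota_{j_m})=(-1)^m\sigma(I,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the usual basis $\{e^I\}$ of the exterior algebra. A word has no non-zero diagonal entries if its length is odd, or if it contains exactly one of $\eps_i$ and $\iota_i$. An even word containing neither commutes with $\eps_i$. Its diagonal entries at $e^I$ and $e^i\wedge e^I$, for $i\notin I$, are then equal and cancel in the supertrace. This proves Assertion~1. Modulo $\FF_{2m-2}$, the word of Assertion~2 is $\sigma(I,J)$ times $\eps_1\iota_1\cdots\eps_m\iota_m$, which is the projection on $\Lambda^m$.
\end{proof}

Put $\RR:=-\frac12R_{ikjl}\,\eps_i\iota_j\eps_k\iota_l\in\FF_4$. By Assertion~2, Equation~(\ref{E1.a}) says that
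\begin{equation}\label{E2.a}
\mathcal{E}_m=(4\pi)^{-\bar m}\str(\RR^{\bar m})/\bar m!\qquad\text{for }m=2\bar m\,.
\end{equation}

\subsection{The Weitzenb\"ock formula}
Let $\nabla$ be the Levi-Civita connection on forms.

\begin{lemma}\label{L2.2}
We have $\Delta_\Theta=\nabla^*\nabla-E$, where $E\equiv\RR$ modulo $\FF_2$.
\end{lemma}

\begin{proof}
Recall that $d=\eps_i\nabla_i$, that $\delta=-\iota_i\nabla_i$, and that the curvature of $\nabla$ is $\Omega_{ij}=-R_{ijkl}\eps_k\iota_l$. Thus $d\delta+\delta d=\nabla^*\nabla-\eps_i\iota_j\Omega_{ij}$. The perturbation $\Theta_j(\eps_j+\iota_j)$ of $d+\delta$ anticommutes with each $\eps_i-\iota_i$ and has square $|\Theta|^2$. Therefore
$$
\Delta_\Theta=\nabla^*\nabla+R_{ijkl}\,\eps_i\iota_j\eps_k\iota_l+\Theta_{j;i}(\eps_i-\iota_i)(\eps_j+\iota_j)+|\Theta|^2\,.
$$
The last two terms lie in $\FF_2$. Modulo $\FF_2$, the word $\eps_i\iota_j\eps_k\iota_l$ is skew in $(i,k)$. We may thus replace $R_{ijkl}$ by $\frac12(R_{ijkl}-R_{kjil})$, which is $\frac12R_{ikjl}$ by the Bianchi identity.
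\end{proof}

\subsection{The proof of Theorem~\ref{T1.2}}
Apply Theorem~\ref{T1.1} to $D=\Delta_\Theta$. We claim that
\begin{equation}\label{E2.b}
u_k(x,y)\in\FF_{4k}\qquad\text{and}\qquad u_k(y,y)\equiv\RR(y)^k/k!\mod\FF_{4k-2}\,.
\end{equation}
This is clear for $k=0$. Fix $y$, and use normal coordinates and a radially parallel orthonormal frame. The letters are then constant matrices. Moreover, $\nabla_{\partial_i}=\partial_i+\omega_i$, where $\omega_i=g(\nabla_{\partial_i}e_j,e_l)\,\eps_l\iota_j$ takes values in $\FF_2$ and vanishes at the origin.

Let $u$ be a function with values in the fixed vector space $\FF_q$. Differentiating $u$, or multiplying it by a scalar function, gives another such function. When we expand $\nabla^*\nabla=-g^{ij}(\nabla_{\partial_i}\nabla_{\partial_j}-\Gamma_{ij}{}^l\nabla_{\partial_l})$, only one term contains two factors of $\omega$. So Lemma~\ref{L2.2} gives
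$$
-\gamma\Delta_\Theta(\gamma^{-1}u)\equiv(\RR+g^{ij}\omega_i\omega_j)\,u\mod\FF_{q+2}\,.
$$
Take $u=u_{k-1}$ and $q=4k-4$. Equation~(\ref{E1.b}) shows that $u_k$ takes values in $\FF_{4k}$. At the origin, where $\omega_i=0$, the same equation reads
$$
u_k(0)\equiv\tfrac1k\,\RR(0)\,u_{k-1}(0)\mod\FF_{4k-2}\,.
$$
This proves the claim by induction.

Now $a_n$ vanishes for $n$ odd, and $a_{2k}(y,\mathcal{D}_\Theta)=(4\pi)^{-m/2}\str u_k(y,y)$. By Equation~(\ref{E2.b}) and Lemma~\ref{L2.1}~(1), the latter is zero if $2k<m$ and is $(4\pi)^{-k}\str(\RR^k)/k!$ if $2k=m$. By Equation~(\ref{E2.a}), this is the Euler form.\qed

\section{Manifolds with boundary}\label{S3}

\subsection{Tangential letters}\label{S3.1}
For both extensions, we count only the letters tangent to a submanifold of dimension $s$. Call an index, or a letter with that index, {\it tangential} if the index is at most $s$. The indices $a,b,c,d$ are always tangential. Let $\GG_q\supset\FF_q$ be the span of the words with at most $q$ tangential letters. Then $\GG_p\GG_q\subset\GG_{p+q}$ and, by Lemma~\ref{L2.1}~(1),
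\begin{equation}\label{E3.a}
\str(\GG_{2s-1})=0\,.
\end{equation}
Put $\RR_T:=-\frac12R_{acbd}\,\eps_a\iota_b\eps_c\iota_d$, so that $\RR\equiv\RR_T$ modulo $\GG_3$.

The operators $\eps_a\iota_b$ act on the first factor of $\Lambda(\mathbb{R}^m)=\Lambda(\mathbb{R}^s)\otimes\Lambda(\mathbb{R}^{m-s})$. Let $\str_T$ be the supertrace on that factor. By Lemma~\ref{L2.1}~(2), the value of $\str_T$ on a product of $s$ such operators does not depend on their order. In computing $\str_T$ of a homogeneous polynomial of degree $s$ in the $\eps_a\iota_b$, we may therefore treat them as commuting variables.

\subsection{The proof of Theorem~\ref{T1.4}~(1): The count}
Take $s=m-1$, and put $\pi_N:=\eps_m\iota_m$, $\pi_D:=\iota_m\eps_m$, and $\LL:=L_{ab}\eps_a\iota_b$. The relative conditions are $\eps_m\phi=0$ and $\eps_m\delta_\Theta\phi=0$ on $\partial M$. The first says that $\pi_D\phi=0$. Differentiating it tangentially gives $\eps_m\nabla_a\phi=L_{ab}\eps_b\phi$, and hence
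$$
\eps_m\delta_\Theta\phi=-\pi_N\nabla_m\phi+(L_{ab}\iota_a\eps_b+\Theta_m)\pi_N\phi\,.
$$
So these are mixed conditions with $S=(\LL-L_{aa}-\Theta_m)\pi_N$. Applying Theorem~\ref{T1.3} in each degree gives $a_\ell^{\operatorname{bd}}(y,\mathcal{D}_{R,\Theta})=\str P_\ell$. We have
$$
\psi\in\GG_0,\qquad S\equiv\LL\pi_N\mod\GG_0,\qquad E\equiv\RR_T\mod\GG_3\,.
$$
Each of these three variables lies in $\GG_{2w}$, where $w$ is its weight.

Every other variable of weight $w$ lies in $\GG_{2w-1}$. Indeed, the covariant derivative of a letter is a linear combination of letters, so differentiation preserves $\FF_q$ and sends $\GG_q$ into $\GG_{q+1}$. The remaining variables are thus as follows.
\begin{itemize}
\item The components of $R$, $L$, and their derivatives are scalars, with $w\ge1$.
\item The $\Omega_{ij}$ and their derivatives lie in $\FF_2$, with $w\ge2$.
\item The derivatives of $E$ lie in $\FF_4$, with $w\ge3$.
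\item The derivatives of $\psi$ lie in $\GG_w$, with $w\ge1$.
\item The derivatives of $S$ lie in $\GG_{w+1}$, with $w\ge2$.
\end{itemize}
It follows that $P_\ell\in\GG_{2\ell}$, and Equation~(\ref{E3.a}) gives Assertion~1.\qed

\subsection{The proof of Theorem~\ref{T1.4}~(2): A scalar example}
Let $P(\psi,E,S)$ be the sum of the monomials of $P_s$ which involve only $\psi$, $E$, and $S$. The count above shows that $P_s\equiv P(\psi,\RR_T,\LL\pi_N)$ modulo $\GG_{2s-1}$. The ranges of $\pi_D$ and $\pi_N$ are copies of $\Lambda(\mathbb{R}^s)$, the second with its parity reversed. Consequently
\begin{equation}\label{E3.b}
a_s^{\operatorname{bd}}(y,\mathcal{D}_{R,\Theta})=-\str_T\{P(1,\RR_T,\LL)-P(-1,\RR_T,0)\}\,.
\end{equation}
By Section~\ref{S3.1}, it suffices to know $P(1,E,S)-P(-1,E,0)$ for real numbers $E$ and $S$.

Consider $-\partial_r^2$ on $[0,1]$ with the Dirichlet condition at $r=1$. Let $h(t)\sim\sum_jh_jt^{j/2}$ be the heat trace for the condition $\phi'(0)+S\phi(0)=0$ minus the heat trace for the condition $\phi(0)=0$. Let $\kappa$ be large and put $\chi(r):=\sinh(\kappa(1-r))/\sinh\kappa$. The Dirichlet solution of $-\phi''+\kappa^2\phi=f$ has $\phi'(0)=\langle f,\chi\rangle$ by Green's formula. We obtain the Robin solution by adding $\langle f,\chi\rangle\chi/(\kappa\coth\kappa-S)$. Taking the trace of this difference of resolvents gives
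$$
\int_0^\infty e^{-\kappa^2t}h(t)\,dt=\frac{\|\chi\|^2}{\kappa\coth\kappa-S}=\frac1{2\kappa(\kappa-S)}+O(e^{-\kappa})\,.
$$
The left side is asymptotic to $\sum_jh_j\Gamma(1+\frac j2)\kappa^{-j-2}$, so $h_j=S^j/(2\Gamma(1+\frac j2))$.

Now take the product with a flat $s$-torus of volume 1 and subtract the constant $E$ from the operator. The difference of heat traces becomes $(4\pi t)^{-s/2}e^{tE}h(t)+O(t^\infty)$. All the variables of Theorem~\ref{T1.3} other than $\psi$, $E$, $S$ vanish in this example. Comparing constant terms yields
$$
P(1,E,S)-P(-1,E,0)=\sum_{2k+j=s}\frac{E^kS^j}{(4\pi)^kk!\,j!\operatorname{vol}(S^j)}\,,
$$
where we have used the identity $2(4\pi)^{j/2}\Gamma(1+\frac j2)=j!\operatorname{vol}(S^j)$ for the volume of the unit $j$-sphere. Substitute this in Equation~(\ref{E3.b}). By Lemma~\ref{L2.1}~(2), the $k^{\rm th}$ term contributes $-(-1)^sQ_{k,m}=(-1)^mQ_{k,m}$.\qed

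\section{The local Lefschetz density}\label{S4}
We use the notation of Section~\ref{S3.1} with $s=\dim N$. Fix $p\in N$. For $z\in\nu_p$, put $L_{ab}(z):=g(\nabla_{e_a}e_b,z)$ and $\LL(z):=L_{ab}(z)\eps_a\iota_b$, the covariant derivative being computed in a frame tangent to $N$. Both assertions of Theorem~\ref{T1.5} will follow once we show that
\begin{equation}\label{E4.a}
\lim_{t\downarrow0}\Phi(t,p)=\operatorname{sign}(\det(\id-A))\,\mathcal{E}_s(p,g|_N)\,.
\end{equation}

\subsection{The pull-back}
Take normal coordinates at $p$ whose first $s$ axes are tangent to $N$, and orthonormalize the coordinate frame. For $x=\exp_p(v)$ with $v\in\nu_p$, let $B$ be the endomorphism of $T_x^*M$ given by parallel translation along the short geodesic to $\mathcal{T}x$, followed by $\mathcal{T}^*$. Let $\Lambda(B)$ be the induced map of the exterior algebra, and write $u_k=u_k(\mathcal{T}x,x)$.

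\begin{lemma}\label{L4.1}
There is a decomposition $\Lambda(B)=\sum_{q=0}^mZ_q$ with $Z_q=O(|v|^q)$ such that $\str(Z_qu_k)=0$ if $q+2k<s$, while if $q+2k=s$, then
$$
\str(Z_qu_k)=\frac{\det(\id-A)}{q!\,k!}\str_T\{\LL(v-Av)^q\,\RR_T(p)^k\}+O(|v|^{q+1})\,.
$$
\end{lemma}

\begin{proof}
Write $(B-\id)e^j=X_{ij}e^i$. In normal coordinates, both the change of frame and the parallel translation are $\id+O(|v|^2)$. Hence $X_{ij}=\partial_i\mathcal{T}^j(v)-\delta_{ij}+O(|v|^2)$. Since $d\mathcal{T}_p=\id\oplus A$, we have $X_{ij}=O(|v|)$ whenever $i$ or $j$ is tangential.

Extend $v$ to a normal field $W$ along $N$, and differentiate $d\mathcal{T}(W)=AW$ in the direction $e_a$ at $p$. Both $W$ and $AW$ are normal, so the $b^{\rm th}$ component of the result is $\partial_a\partial_v\mathcal{T}^b(0)-L_{ab}(v)=-L_{ab}(Av)$. Thus
\begin{equation}\label{E4.b}
X_{ab}=L_{ab}(v-Av)+O(|v|^2)\,.
\end{equation}
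Expanding $Be^{l_1}\wedge\dots\wedge Be^{l_r}$ in powers of $X$ gives
$$
\Lambda(B)=\sum_{n=0}^m\frac1{n!}X_{i_1j_1}\cdots X_{i_nj_n}\,\eps_{i_1}\cdots\eps_{i_n}\iota_{j_n}\cdots\iota_{j_1}\,.
$$
Let $Z_q$ collect the terms in which exactly $q$ of the factors $X_{ij}$ have a tangential index. Then $Z_q=O(|v|^q)$ and $Z_q\in\GG_{2q}$. Modulo $\GG_{2q-1}$, we need only keep the terms in which both indices of each of these $q$ factors are tangential. The factors can be placed in $\binom nq$ ways, so
$$
Z_q\equiv\tfrac1{q!}(X_{ab}\eps_a\iota_b)^q\otimes\Lambda(B_\nu)\mod\GG_{2q-1}\,,
$$
where $B_\nu=A^*+O(|v|)$ is the normal block of $B$.

By Equation~(\ref{E2.b}), $u_k\in\GG_{4k}$ and $u_k(p,p)\equiv\RR_T(p)^k/k!$ modulo $\GG_{4k-1}$. Also $u_k=u_k(p,p)+O(|v|)$. The lemma now follows from Equations~(\ref{E3.a}) and~(\ref{E4.b}) and the identity $\str\Lambda(B_\nu)=\det(\id-B_\nu)$.
\end{proof}

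\subsection{The proof of Theorem~\ref{T1.5}}
By Theorem~\ref{T1.1} and Equation~(\ref{E1.c}), $\Phi(t,p)$ is, up to $o(1)$, a finite sum over $(q,k)$ of the terms
$$
(4\pi t)^{-m/2}\,t^k\int_{|v|<\rho}e^{-\operatorname{dist}(\mathcal{T}x,x)^2/4t}\str(Z_qu_k)\,\gamma^{-1}\mu\,dv\,.
$$
For $\rho$ small, $\operatorname{dist}(\mathcal{T}x,x)=|v-Av|+O(|v|^2)\ge\frac12|v-Av|$. Substitute $v-Av=\sqrt t\,z$. The term becomes $t^{(q+2k-s)/2}$ times the integral of a function bounded by a constant multiple of $|z|^qe^{-|z|^2/16}$. It tends to zero if $q+2k>s$, and it vanishes by Lemma~\ref{L4.1} if $q+2k<s$. By the same lemma and dominated convergence,
$$
\lim_{t\downarrow0}\Phi(t,p)=\frac{\operatorname{sign}(\det(\id-A))}{(4\pi)^{m/2}}
\int_{\nu_p}e^{-|z|^2/4}\str_T\Big\{\sum_{q+2k=s}\frac{\LL(z)^q\,\RR_T^k}{q!\,k!}\Big\}dz\,.
$$
Treat the $\eps_a\iota_b$ as commuting variables. The sum in braces is then the part of degree $s$ of $\exp(\LL(z)+\RR_T)$, and
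$$
\int_{\nu_p}e^{-|z|^2/4}\exp(\LL(z)+\RR_T)\,dz=(4\pi)^{(m-s)/2}\exp\Big(\RR_T+\sum_{j>s}\LL(e_j)^2\Big)\,.
$$
For $s$ odd, the right side has no part of degree $s$, and the limit is zero. For $s$ even, let $\RR_N$ be the operator $\RR$ of the Riemannian manifold $N$. The Gauss equation is
$$
R^N_{acbd}=R_{acbd}+\sum_{j>s}\{L_{ad}(e_j)L_{cb}(e_j)-L_{ab}(e_j)L_{cd}(e_j)\}\,.
$$
Since $\eps_a\iota_b\eps_c\iota_d$ is skew in $(b,d)$ modulo $\FF_2$, we obtain $\RR_N\equiv\RR_T+\sum_{j>s}\LL(e_j)^2$ modulo $\FF_2$. The limit is therefore
$$
\operatorname{sign}(\det(\id-A))\,(4\pi)^{-s/2}\str_T(\RR_N^{s/2})/(s/2)!\,.
$$
Equation~(\ref{E2.a}), applied to $N$, now gives Equation~(\ref{E4.a}).\qed

\end{document}
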